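\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hyp}{\mathbb H}
\newcommand{\Zm}{\Z/m\Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\tG}{\tilde G}
\newcommand{\tT}{\tilde T}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title[Counting Components of Moduli of Gorenstein Singularities]
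{Counting the Components of the Moduli Space of Gorenstein Quasi-Homogeneous Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Natanzon and Pratoussevitch classified the components of the moduli space of hyperbolic Gorenstein quasi-homogeneous surface singularities and identified each of them with a quotient of a Euclidean space by a discrete group.
We give a short proof of their theorem.
The components are counted by a finite Fourier transform, without Dehn twists, generators of the modular group or normal forms.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the moduli space of hyperbolic Gorenstein quasi-homogeneous surface singularities (GQHSS).
By a theorem of Dolgachev~\cite{Do}, such a singularity is given by an integer $m\ge1$, its level, and an $m$-th root of the tangent bundle of a compact hyperbolic orbifold $P=\hyp/\Ga$.
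Equivalently, it is given by a lift of the Fuchsian group~$\Ga$ into the $m$-fold covering~$G_m$ of $G=\PSL(2,\R)$.
Natanzon and Pratoussevitch~\cite{NP} determined the connected components of this space.
We give a simpler proof of their theorem, for all levels and all signatures.

\medskip
The components correspond to the orbits of the modular group on the finite set of lifts of~$\Ga$.
Our main tool is a count of these orbits as the dimension of the space of invariant functions (Theorem~\ref{thm-count}).
The lifts form an affine space over~$\Zm$, so a function on them has a Fourier transform.
Since all non-separating simple curves on~$P$ are equivalent under diffeomorphisms, an invariant function has essentially one Fourier coefficient for each divisor of~$m$.
The Poincar\'e--Hopf formula forces this coefficient to vanish unless the divisor divides
\begin{equation}
\label{eq-d}
  d=\begin{cases}
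      1&\text{if }g=0,\\
      \gcd(m,p_1-1,\dots,p_r-1)&\text{if }g=1,\\
      \gcd(m,2)&\text{if }g>1,
    \end{cases}
\end{equation}
where $(g:p_1,\dots,p_r)$ is the signature of~$\Ga$.
Hence the number of orbits is at most the number~$\tau(d)$ of positive divisors of~$d$.
The Arf invariant takes $\tau(d)$ values, so it separates the orbits.

\medskip
We recall from~\cite{NP} the notions that enter the statement.
All Fuchsian groups are co-compact.
In a signature the orders $p_j\ge2$ are unordered and satisfy $2-2g-\sum(1-1/p_j)<0$.
Let $u$ be the generator of the centre of the universal covering~$\tG$ given by a full counter-clockwise rotation, so that $G_m=\tG/\langle u^m\rangle$.
A hyperbolic element $\ga\in G$ equals $\exp X$ for a unique~$X$ in the Lie algebra, and we write $\hat\ga$ for the exponential of~$X$ in~$\tG$.

\medskip\noindent
{\bf Definition:}
A {\it lift\/} of~$\Ga$ is a subgroup $\Ga^*\subset G_m$ that projects isomorphically onto~$\Ga$.
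The element of~$\Ga^*$ over a hyperbolic element $\ga\in\Ga$ is the image of $\hat\ga\,u^{\si(\ga)}$ for a unique $\si(\ga)\in\Zm$.
This is the value at~$\ga$ of the {\it $m$-Arf function\/} of the lift.

\medskip\noindent
{\bf Definition:}
Let $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r$ be a standard basis of~$\Ga$, that is, the generators given by a canonical system of simple loops on~$P$, with relations $\prod[a_i,b_i]\prod c_j=1$ and $c_j^{p_j}=1$.
The {\it Arf invariant\/} of the lift is
$$
  \de=\begin{cases}
        \gcd(m,p_1-1,\dots,p_r-1,\si(a_1),\si(b_1))&\text{if }g=1,\\
        \sum_{i=1}^g(1-\si(a_i))(1-\si(b_i))\bmod2&\text{if $g>1$ and $m$ is even},\\
        0&\text{otherwise}.
      \end{cases}
$$
We shall see that it does not depend on the basis.
The {\it type\/} of the lift, and of its singularity, is $t=(g,p_1,\dots,p_r,\de)$.
We write $S^m(t)$ for the set of hyperbolic GQHSS of level~$m$ and type~$t$.

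\medskip\noindent
{\bf Theorem} (Natanzon and Pratoussevitch){\bf:}
\begin{enumerate}[1)]
\item
The non-empty sets~$S^m(t)$ are exactly the connected components of the space of hyperbolic GQHSS.
\item
We have $S^m(g,p_1,\dots,p_r,\de)\ne\varnothing$ if and only if the following conditions hold:
\begin{enumerate}[(a)]
\item
Each $p_j$ is coprime to~$m$, and
$$p_1\cdots p_r\cdot\Big(\sum_{j=1}^r\frac1{p_j}-(2g-2)-r\Big)\equiv0\pmod m.$$
\item
For $g>1$, we have $\de\in\{0,1\}$ if $m$ is even and $\de=0$ if $m$ is odd.
\item
For $g=1$, the number $\de$ is a positive divisor of $\gcd(m,p_1-1,\dots,p_r-1)$.
\item
For $g=0$, we have $\de=0$.
\end{enumerate}
\item
Each component $S^m(t)$ is homeomorphic to $\R^{6g-6+2r}/\Mod^m(t)$, where $\Mod^m(t)$ is a subgroup of finite index in the modular group and acts properly discontinuously.
\end{enumerate}

\medskip
The proof in~\cite{NP} characterises Arf functions by axioms, computes how five families of generators of the modular group act on them, and brings them into a normal form as in~\cite{NP1}.
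The closest work to ours is that of Geiges and Gonzalo~\cite{GG}.
They describe roots by homomorphisms on the fundamental group of the unit tangent bundle and derive condition~(a) from the Raymond--Vasquez relations for Seifert invariants.
They then reach normal forms by Dehn twists and check the invariance of the parity on generators.
For pointed higher spin curves, Jarvis~\cite{Ja} had obtained the corresponding count, including the divisor count in genus one, from generators of the Torelli group and the work of Sipe~\cite{Si}.
Related classifications of orbits are due to Randal-Williams~\cite{RW}, Kawazumi~\cite{Ka} and Salter~\cite{Sa}.
These proofs construct mapping classes that carry one structure to another.
The Fourier count replaces that step, and I have not found it in the literature.

The other ingredients are known.
Roots are treated as cohomology classes of the unit tangent bundle as in~\cite{Jo,Si,GG}.
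Winding numbers and their relation to the Euler characteristic go back to~\cite{Ch,HJ}, and the quadratic form in Section~\ref{sec-arf} is Johnson's~\cite{Jo}.
We prove what we need of these, and we use no lemma of~\cite{NP}.
Apart from elementary topology of surfaces, we quote only Dolgachev's correspondence and the classical theorem on Teichm\"uller spaces, both of which are also quoted in~\cite{NP}.

\medskip
Section~\ref{sec-lifts} sets up the moduli space and encodes lifts by homomorphisms.
Section~\ref{sec-winding} introduces winding numbers and decides when lifts exist.
Section~\ref{sec-arf} shows that $\de$ is an invariant.
In Section~\ref{sec-moduli} we count the orbits and deduce the Theorem.

\section{Singularities and lifts of Fuchsian groups}
\label{sec-lifts}

\subsection{The moduli space}
\label{subsec-space}

A normal quasi-homogeneous surface singularity determines, and is determined by, a line bundle~$L$ on a simply connected Riemann surface together with an action of a discrete co-compact group~$\Ga$.
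It is called hyperbolic if the Riemann surface is the hyperbolic plane~$\hyp$.
In this case it is Gorenstein if and only if $L^m$ is equivariantly isomorphic to the tangent bundle for some $m\ge1$, see~\cite{Do}.
Such a bundle amounts to a choice of holomorphic $m$-th roots of the derivatives~$\ga'$, $\ga\in\Ga$, that obeys the chain rule, in other words to a lift of~$\Ga$ into~$G_m$.

As in~\cite{NP}, the moduli space of hyperbolic GQHSS of level~$m$ is accordingly defined as the space of conjugacy classes of lifts of Fuchsian groups into~$G_m$.
The whole moduli space is the disjoint union over all levels and signatures.
For a fixed level and signature, lifts are close if they have close systems of generators; we write this topology out in Section~\ref{subsec-teich}.

\begin{rem}
In~\cite{NP} the value $\si(\ga)$ is defined by a level function on~$G_m$, which equals~$k$ at~$u^k$ and is constant along paths that avoid the pre-images of elements of order two.
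The path $s\mapsto\exp(sX)u^k$ from $u^k$ to~$\hat\ga u^k$ is of this kind.
So the definition in the Introduction gives the same values.
\end{rem}

\subsection{Lifts as homomorphisms}

Let $\Ga$ be a Fuchsian group of signature $(g:p_1,\dots,p_r)$.
Let $P=\hyp/\Ga$ have cone points $x_1,\dots,x_r$ and underlying closed surface~$|P|$.
Put
$$\La=H_1(|P|;\Z)\cong\Z^{2g},\qquad V=\Hom(\La,\Zm).$$

The group $G$ acts simply transitively on the unit tangent vectors of~$\hyp$, so the unit tangent bundle of~$P$ is the $3$-manifold $UP=\Ga\backslash G$.
Its fundamental group is the pre-image $\tilde\Ga\subset\tG$ of~$\Ga$.
Thus $H_1(UP)$ is the abelianisation of~$\tilde\Ga$, and $u$ represents the counter-clockwise fibre over an ordinary point.
We set
$$R(P)=\{\xi\in\Hom(H_1(UP),\Zm)\mid\xi(u)=1\}$$
and also regard its elements as homomorphisms on~$\tilde\Ga$.

\begin{lem}
\label{lem-lifts}
The map $\xi\mapsto\ker\xi/\langle u^m\rangle$ is a bijection from~$R(P)$ to the set of lifts of~$\Ga$.
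\end{lem}

\begin{proof}
A lift is a complement to the central subgroup $\langle u\rangle/\langle u^m\rangle=\Zm$ of $\tilde\Ga/\langle u^m\rangle$.
Complements to a central subgroup correspond, as kernels, to retractions onto it.
\end{proof}

From now on we identify lifts with elements of~$R(P)$.

\section{Winding numbers of lifts}
\label{sec-winding}

\subsection{Winding numbers and Arf functions}

A {\it curve\/} is a smoothly immersed oriented circle in~$P$ that avoids the cone points.
A {\it multicurve\/} is a finite union of curves whose only multiple points are transverse double points.

\begin{mydef}
The unit tangent vectors of a multicurve~$\mu$ trace out a class $\vec\mu\in H_1(UP)$.
The {\it winding number\/} of~$\mu$ with respect to $\xi\in R(P)$ is $w_\xi(\mu)=\xi(\vec\mu)$.
\end{mydef}

Reversing a curve~$c$ changes the sign of~$\vec c$, as one sees by rotating its tangent vectors through the angle~$\pi$.

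A {\it diffeomorphism\/} $f:P\to P'=\hyp/\Ga'$ is a map induced by an orientation-preserving diffeomorphism of~$\hyp$ that conjugates $\Ga$ to~$\Ga'$.
Its normalised derivative maps $UP$ to~$UP'$ and preserves~$u$.
This gives a bijection $f_*:R(P)\to R(P')$ with
\begin{equation}
\label{eq-natural}
  w_{f_*\xi}(f(\mu))=w_\xi(\mu).
\end{equation}
In particular the group $\Diff(P)$ of diffeomorphisms of~$P$ acts on~$R(P)$.

\begin{lem}
\label{lem-level}
Let $\si$ be the Arf function of the lift~$\xi$.
If $\ga\in\Ga$ is represented by a non-separating simple curve~$c$, then $\ga$ is hyperbolic and $\si(\ga)=-w_\xi(c)$.
\end{lem}

\begin{proof}
The class $[c]\in\La$ is non-zero, so $\ga$ has infinite order.
As $\Ga$ is co-compact, $\ga=\exp X$ is hyperbolic.
The curve~$c$ lifts to a simple closed curve in the annulus $\hyp/\langle\ga\rangle$, where it is isotopic to the closed geodesic.
The tangent vectors of this geodesic form a path $\exp(sX)A$, $0\le s\le1$, for some $A\in G$.
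A lift of this path to~$\tG$ runs from a point~$\tilde A$ to~$\hat\ga\tilde A$.
Hence $\vec c$ is the class of~$\hat\ga$, and $0=\xi(\hat\ga u^{\si(\ga)})=w_\xi(c)+\si(\ga)$.
\end{proof}

\subsection{Existence of lifts}

Boundaries are oriented with the surface on their left.

\begin{lem}
\label{lem-ph}
For a compact connected oriented smooth surface~$F$ we have $\overrightarrow{\partial F}=\chi(F)\,u$ in~$H_1(UF)$.
\end{lem}

\begin{proof}
Extend the tangent field of~$\partial F$ to a vector field with finitely many zeros.
Outside small discs about the zeros, its direction is a section of~$UF$.
This section shows that $\overrightarrow{\partial F}$ is $u$ times the sum of the indices, and that sum is $\chi(F)$ by the Poincar\'e--Hopf theorem.
\end{proof}

\begin{prop}
\label{prop-exist}
The set $R(P)$ is non-empty if and only if condition~{\rm(a)} of the Theorem holds.
In this case:
\begin{enumerate}[1)]
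\item
$R(P)$ is an affine space over~$V$, and $w_{\xi+h}(c)=w_\xi(c)+h([c])$ for $h\in V$.
In particular the values $w_\xi(a_i)$, $w_\xi(b_i)$ can be prescribed arbitrarily and determine~$\xi$.
\item
If $S\subset|P|$ is a compact subsurface with no cone point on its boundary, then for every $\xi\in R(P)$ we have, with inverses taken in~$\Zm$,
\begin{equation}
\label{eq-boundary}
  w_\xi(\partial S)=\chi(S)-\sum_{x_j\in S}(1-p_j^{-1}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Choose an ordinary point~$x_0$ off the curves $a_i,b_i$ and put $p_0=1$.
For $0\le j\le r$ let $D_j$ be a small round disc about~$x_j$, write $c_j=\partial D_j$, and let $F$ be the complement of the open discs.
Since $F$ has non-empty boundary, $UF$ is a trivial bundle.
Hence $H_1(UF)$ is free on $\vec a_i$, $\vec b_i$, $\vec c_1,\dots,\vec c_r$ and~$u$.
By Lemma~\ref{lem-ph},
$$\vec c_0+\vec c_1+\dots+\vec c_r=-\chi(F)\,u=(2g-1+r)\,u.$$

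The part of $UP$ over~$D_j$ is the quotient of $\{|z|\le1\}\times\{|v|=1\}$ by the diagonal action of the $p_j$-th roots of unity.
The map $(z,v)\mapsto(z/v,v^{p_j})$ identifies it with a solid torus, round which $\vec c_j$ runs once and $u$ runs $p_j$~times.
These two classes are a basis for the homology of the boundary torus, so gluing in the solid torus adds the single relation $p_j\vec c_j=u$.
After eliminating $\vec c_0=u$, we find that $H_1(UP)$ has the generators above and the defining relations
\begin{equation}
\label{eq-relations}
  p_j\vec c_j=u\quad(1\le j\le r),\qquad \vec c_1+\dots+\vec c_r=(2g-2+r)\,u.
\end{equation}
A homomorphism with $\xi(u)=1$ therefore exists if and only if all $p_j$ are units in~$\Zm$ and $\sum_{j=1}^rp_j^{-1}=2g-2+r$.
Multiplication by the unit $p_1\cdots p_r$ turns this into~(a).

Every $\xi\in R(P)$ has $\xi(\vec c_j)=p_j^{-1}$, and the projection $UP\to|P|$ identifies the quotient of~$H_1(UP)$ by $u$ and the~$\vec c_j$ with~$\La$.
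This gives~1).
For~2), remove small discs about the cone points from~$S$ and apply Lemma~\ref{lem-ph} to each component of the rest.
\end{proof}

\section{The Arf invariant}
\label{sec-arf}

In this section and in Section~\ref{subsec-count} we assume that $R(P)\ne\varnothing$.
By Lemma~\ref{lem-level} we may replace $\si$ by~$-w_\xi$ in the definition of~$\de$.
The formula then makes sense for any {\it symplectic system}, by which we mean simple curves $a_i,b_i$ whose classes form a symplectic basis of~$\La$.

\begin{prop}
\label{prop-invariant}
The number $\de=\de(\xi)$ is the same for all symplectic systems, and $\de(f_*\xi)=\de(\xi)$ for every diffeomorphism $f:P\to P'$.
The values of~$\de$ on~$R(P)$ are exactly those listed in {\rm(b)--(d)} of the Theorem, and there are $\tau(d)$ of them.
\end{prop}

\begin{proof}
The last sentence follows from part~1) of Proposition~\ref{prop-exist}.
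Invariance under diffeomorphisms follows from~\eqref{eq-natural} once $\de$ is known to be independent of the system.
There are two cases to consider.

\medskip\noindent
{\it The case $g=1$.}
Choose $F$ as in the proof of Proposition~\ref{prop-exist}, containing the two systems to be compared.
Since $p_j\equiv1\pmod d$, the reduction of~$\xi$ modulo~$d$ vanishes on all $\vec c_j-u$.
Its restriction to~$H_1(UF)$ thus extends to the unit tangent bundle $|P|\times S^1$ of the smooth torus $|P|\cong\R^2/\Z^2$.
Let $\lambda:\La\to\Z/d\Z$ be the restriction of this extension to the first factor.
A non-separating simple curve~$c$ on the torus is isotopic to a closed straight line, whose direction is constant.
Hence $w_\xi(c)\equiv\lambda([c])\pmod d$ for such curves in~$F$.
For either system, $\de$ is therefore the index of~$\lambda(\La)$ in~$\Z/d\Z$.

\medskip\noindent
{\it The case $g>1$, $m$ even.}
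For a multicurve~$\mu$ put
$$q(\mu)=w_\xi(\mu)+\#\{\text{curves of }\mu\}+\#\{\text{double points of }\mu\}\in\Z/2\Z.$$
This does not depend on the orientations of the curves.
For multicurves in general position we have
\begin{equation}
\label{eq-quadratic}
  q(\mu\cup\nu)=q(\mu)+q(\nu)+[\mu]\cdot[\nu],
\end{equation}
where the last term is the intersection number modulo~$2$.

Resolving a double point compatibly with the orientations changes both counts by one.
It preserves~$\vec\mu$, because the change takes place over a small disc and involves only directions in an open half-plane.
So it preserves~$q$, and it also preserves~$[\mu]$.
If $[\mu]=0$ in $\La/2\La$, then after resolving all double points $\mu$ is, up to orientations, the boundary of a subsurface~$S$.
All $p_j$ are odd, so~\eqref{eq-boundary} gives $w_\xi(\partial S)\equiv\chi(S)\pmod2$.
As $\chi(S)$ has the parity of the number of boundary curves, we obtain $q(\mu)=0$.

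By~\eqref{eq-quadratic} it follows that multicurves homologous modulo~$2$ have the same value of~$q$.
Thus $q$ is a function on $\La/2\La$ with $q(x+y)=q(x)+q(y)+x\cdot y$.
For any symplectic system,
\begin{align*}
  \sum_{x\in\La/2\La}(-1)^{q(x)}
  &=\prod_{i=1}^g\big(1+(-1)^{q(a_i)}+(-1)^{q(b_i)}-(-1)^{q(a_i)+q(b_i)}\big)\\
  &=\prod_{i=1}^g2\,(-1)^{q(a_i)q(b_i)}=2^g(-1)^\de,
\end{align*}
since $q(c)=1+w_\xi(c)$ for a simple curve~$c$.
The left-hand side does not involve the system.
\end{proof}

\section{Components of the moduli space}
\label{sec-moduli}

\subsection{Counting the orbits}
\label{subsec-count}

\begin{lem}
\label{lem-curves}
Let $g\ge1$.
Every $x\in\La$ is congruent modulo~$m\La$ to $(m/n)[c]$ for some positive divisor~$n$ of~$m$ and some non-separating simple curve~$c$.
\end{lem}

\begin{proof}
Choose a basis $e_1,\dots,e_{2g}$ of~$\La$ with $x=ke_1$.
Then $x+me_2=\gcd(k,m)\,y$ with $y$ primitive.
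It is well known that a primitive class is represented by a simple curve, necessarily non-separating (see~\cite{MP} or~\cite[Section~6.2]{FM}).
We recall a standard argument.

Represent $y$ by an embedded multicurve with as few curves as possible, and cut $|P|$ along it.
No piece lies to the left of two of the curves, or to the right of two, since a band in that piece would join them into one.
No piece has only one boundary circle, since that curve could be omitted.
So every piece has boundary of the form $c-c'$.
As $|P|$ is connected, all the curves are homologous.
As $y$ is primitive, there is only one.
\end{proof}

\begin{thm}
\label{thm-count}
The group $\Diff(P)$ has at most $\tau(d)$ orbits on~$R(P)$, where $d$ is given by~\eqref{eq-d}.
\end{thm}

\begin{proof}
For $g=0$ we have $V=0$, so $R(P)$ is a point.
Let $g\ge1$, and write $E(s)=\exp(2\pi\sqrt{-1}\,s)$.
The number of orbits is the dimension of the space of invariant functions $\varphi:R(P)\to\CC$.
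For such a function, a positive divisor~$n$ of~$m$ and a non-separating simple curve~$c$, put
$$\hat\varphi(n)=\sum_{\xi\in R(P)}\varphi(\xi)\,E\big(w_\xi(c)/n\big).$$

\medskip\noindent
{\it The number $\hat\varphi(n)$ does not depend on~$c$.}
By the classification of surfaces, any oriented non-separating simple curve is mapped to any other by a diffeomorphism~$f$ that is the identity near the cone points~\cite[Section~1.3]{FM}.
By~\eqref{eq-natural} and the invariance of~$\varphi$, the substitution $\xi\mapsto f_*\xi$ turns the sum for~$f(c)$ into the sum for~$c$.

\medskip\noindent
{\it We have $\hat\varphi(n)=0$ unless $n$ divides~$d$.}
Suppose that $\partial S=c-c'$ with $c$ and~$c'$ non-separating.
By~\eqref{eq-boundary}, the difference $\kappa=w_\xi(c)-w_\xi(c')$ does not depend on~$\xi$.
Computing $\hat\varphi(n)$ once with~$c$ and once with~$c'$ gives
$$\hat\varphi(n)=E(\kappa/n)\,\hat\varphi(n).$$
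So $\hat\varphi(n)\ne0$ implies $\kappa\equiv0\pmod n$.
If $g>1$, take for~$S$ a torus with two holes that has connected complement and contains no cone point.
Then $\kappa=-2$, so $n$ divides~$2$.
If $g=1$, take for~$S$ a non-separating annulus whose only cone point is~$x_j$.
Then $\kappa=p_j^{-1}-1$, so $n$ divides $p_j-1$, and this holds for every~$j$.

\medskip\noindent
{\it The numbers $\hat\varphi(n)$ determine~$\varphi$.}
Fix $\xi_0\in R(P)$.
Every character of the finite abelian group~$V$ has the form $h\mapsto E(h(x)/m)$ with $x\in\La$.
For $n$ and~$c$ as in Lemma~\ref{lem-curves}, part~1) of Proposition~\ref{prop-exist} gives
$$\sum_{h\in V}\varphi(\xi_0+h)\,E\big(h(x)/m\big)=E\big(-w_{\xi_0}(c)/n\big)\,\hat\varphi(n).$$
Thus the numbers $\hat\varphi(n)$ determine all Fourier coefficients of the function $h\mapsto\varphi(\xi_0+h)$, and hence~$\varphi$.

\medskip
Consequently the linear map $\varphi\mapsto(\hat\varphi(n))_{n\mid d}\in\CC^{\tau(d)}$ is injective.
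\end{proof}

\begin{cor}
\label{cor-orbits}
The orbits of $\Diff(P)$ on~$R(P)$ are the non-empty fibres of~$\de$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop-invariant} there are $\tau(d)$ such fibres, and each is a union of orbits.
By Theorem~\ref{thm-count} each is a single orbit.
\end{proof}

\subsection{Teichm\"uller spaces of lifts}
\label{subsec-teich}

Every hyperbolic signature belongs to some Fuchsian group; fix such a group~$\Ga$.
An orientation-preserving diffeomorphism~$f$ of~$\hyp$ with $f\Ga f^{-1}\subset G$ defines a homomorphism $\psi_f:\Ga\to G$, $\ga\mapsto f\ga f^{-1}$.
Let $\tT$ be the set of all~$\psi_f$, with the topology of pointwise convergence.
The Teichm\"uller space is its quotient $T=\tT/G$ by conjugation.
The modular group~$\Mod$ consists of the automorphisms~$\psi_f$ of~$\Ga$, for $f$ normalising~$\Ga$, modulo inner automorphisms.
It acts on~$T$ by precomposition.
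The following theorem goes back to Fricke and Klein, see~\cite{FK,MS,Zi}.

\begin{thm}
\label{thm-fk}
Every Fuchsian group with the signature of~$\Ga$ is the image of an element of~$\tT$.
The space $T$ is homeomorphic to $\R^{6g-6+2r}$, and $\Mod$ acts on it properly discontinuously.
\end{thm}

Let $\tT^*$ be the space of homomorphisms $\Ga\to G_m$ whose projection lies in~$\tT$, again with pointwise convergence.
Let $S^m$ be the moduli space of GQHSS of level~$m$ with the signature of~$\Ga$.
Taking the conjugacy class of the image maps $\tT^*$ onto~$S^m$, and $S^m$ carries the quotient topology.

\begin{prop}
\label{prop-product}
The action of $\Diff(P)$ on the finite discrete set~$R(P)$ factors through~$\Mod$, and $S^m$ is homeomorphic to $(T\times R(P))/\Mod$.
The pair $(\psi_f,\xi)$ corresponds to the lift $f_*\xi$ of~$\psi_f(\Ga)$.
\end{prop}

\begin{proof}
For $\psi=\psi_f$ and $\xi\in R(P)$, let $\psi^\xi\in\tT^*$ be the homomorphism over~$\psi$ whose image is the lift~$f_*\xi$.
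By Lemma~\ref{lem-level} and~\eqref{eq-natural},
\begin{equation}
\label{eq-generators}
  \psi^\xi(a)=\widehat{\psi(a)}\,u^{-w_\xi(a)}\quad\text{in }G_m,\qquad a\in\{a_1,b_1,\dots,a_g,b_g\}.
\end{equation}
As $p_j$ is coprime to~$m$, the element $\psi^\xi(c_j)$ is the only element of order~$p_j$ over~$\psi(c_j)$.
So $\psi^\xi$ does not depend on the choice of~$f$, and it depends continuously on~$\psi$.
In particular $f_*$ depends only on~$\psi_f$.
Since $f_*$ is the identity for $f\in\Ga$, the action factors through~$\Mod$.

The map $\tT\times R(P)\to\tT^*$, $(\psi,\xi)\mapsto\psi^\xi$, is bijective because each $f_*$ is.
Its inverse is continuous, since the exponents in~\eqref{eq-generators} are locally constant on~$\tT^*$ and determine~$\xi$.
Conjugation in~$G_m$ conjugates~$\psi$ and, by~\eqref{eq-generators}, leaves $\xi$ unchanged.
Finally, $(\psi_f,\xi)$ and $(\psi_{f'},\xi')$ give the same subgroup of~$G_m$ if and only if $\alpha=f^{-1}f'$ normalises~$\Ga$ and $\alpha_*\xi'=\xi$.
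This is the diagonal action of~$\Mod$.
\end{proof}

\subsection{Proof of the Theorem}

By Propositions~\ref{prop-product} and~\ref{prop-exist}, the space~$S^m$ is non-empty if and only if (a) holds.
By Proposition~\ref{prop-invariant}, the singularity given by $(\psi,\xi)$ has Arf invariant~$\de(\xi)$, and the values that occur are those in (b)--(d).
This proves part~2).

Let $t$ be a type that occurs, and let $O\subset R(P)$ be the corresponding fibre of~$\de$.
Then $S^m(t)=(T\times O)/\Mod$ is open and closed in~$S^m$.
By Corollary~\ref{cor-orbits}, the set~$O$ is a single orbit.
Let $\Mod^m(t)\subset\Mod$ be the stabiliser of one of its points; its index is $\#O\le m^{2g}$.
By Theorem~\ref{thm-fk},
$$S^m(t)\cong T/\Mod^m(t)\cong\R^{6g-6+2r}/\Mod^m(t),$$
and the action is properly discontinuous.
This space is connected, so parts~1) and~3) follow.
\qed

\begin{rem}
{\bf Cone points in genus one:}
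The arXiv version of~\cite{GG} lists one orbit for each divisor of~$m$ when $g=1$.
This agrees with the Theorem exactly when all $p_j\equiv1\pmod m$, which follows from~(a) if $r=1$ but not in general.
For example, the signature $(1:2,4)$ satisfies~(a) for $m=5$ and has $d=1$, so its $25$ lifts form a single orbit.
The annuli in the proof of Theorem~\ref{thm-count} account for the difference.
\end{rem}

\end{document}
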